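\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\uu}{\underline{u}}

\begin{document}

\begin{center}
{\large\bf Asymptotic error laws for the Euler scheme\\ with a rough or discontinuous diffusion coefficient}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We find the asymptotic law of the error of the Euler scheme for $dX=\sigma(X)dW$, for two families of positive coefficients outside the scope of the Kurtz--Protter theorem. The first consists of rough functions of regularity $\alpha\in[\frac12,1)$, such as smooth images of Weierstrass functions or of fractional Brownian paths. The second consists of piecewise Lipschitz functions with jumps. When $\alpha>\frac12$, the error has exact order $n^{-1/2}$ in probability, whereas the known bound is $n^{1/2-\alpha}$. Its asymptotic law is explicit and heavy-tailed. When $\alpha=\frac12$, and when $\sigma$ has jumps, the order of convergence is itself random, and is asymptotically uniform on $[0,\frac12]$. The proofs treat the bracket of the error as a weighted quadratic variation of an iterated process, following Nourdin and Peccati (2008).}

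\section{Introduction and main results}

Let $W$ be a real Brownian motion with completed filtration $(\F_t)$, and let $\sigma:\R\to(0,\infty)$. We consider a diffusion in natural scale, its Euler scheme with step $1/n$, and the resulting error:
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(X_u)dW_u,\qquad X^n_t=x_0+\int_0^t\sigma(X^n_{\uu})dW_u,\qquad Z^n=X-X^n,
\end{equation}
where $\uu=\lfloor nu\rfloor/n$. A basic question is to find the size and the law of $Z^n_t$ for large $n$. Under the usual growth conditions, the following is known.
\begin{enumerate}
\item When $\sigma$ is of class ${\rm C}^1$, Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP} proved that $\sqrt n\,Z^n$ converges stably to the solution of
\[
dU=\sigma'(X)U\,dW+2^{-1/2}\sigma\sigma'(X)\,dW',
\]
where $W'$ is an independent Brownian motion. There are extensions to locally Lipschitz coefficients \cite{PQS}, to equations stopped before they reach a singular point \cite{NZ}, and to irregular drifts with a smooth diffusion coefficient \cite{DGL}.
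\item When $\sigma$ is $\alpha$-H\"older with $\alpha\geq\frac12$, pathwise uniqueness holds \cite{YW}. Gy\"ongy and R\'asonyi \cite{GR} proved that $E|Z^n_t|$ is $O(n^{1/2-\alpha})$ if $\alpha>\frac12$, and $O(1/\log n)$ if $\alpha=\frac12$. Better bounds exist for certain powers of Lipschitz functions \cite{MN}.
\item When $\sigma$ has bounded variation and is bounded away from zero, pathwise uniqueness holds \cite{Na}. Ngo and Taguchi \cite{NT} proved that
\begin{equation}\label{NT}
\sup_{s\leq t}E|Z^n_s|=O(1/\log n).
\end{equation}
\end{enumerate}
Points 2 and 3 are only upper bounds. To our knowledge, no limit law has been obtained for a diffusion coefficient that is nowhere differentiable, or that jumps at a point visited by $X$. The equation for $U$ has no meaning in these cases. Our aim is to find what replaces it.

The starting point is the identity
\begin{equation}\label{q}
\langle Z^n\rangle_t=\int_0^tq_u\,du,\qquad q_u=\big(\sigma(X_u)-\sigma(X^n_{\uu})\big)^2 .
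\end{equation}
The right-hand side is a quadratic variation of the composed process $\sigma(X)$. If $\sigma$ is built from a Brownian path, this process is locally an iterated Brownian motion. Nourdin and Peccati \cite{NP}, building on Khoshnevisan and Lewis \cite{KL}, study weighted variations of iterated Brownian motion in two steps. They rewrite a sum over time as a sum over space, which involves the outer process alone and is weighted by the occupation of the inner one. They then freeze the weights on blocks of intermediate size. We apply this idea to \eqref{q}. The new difficulty is that the spatial lag in \eqref{q} is the unknown error itself, which visits all scales between $n^{-1/2}$ and $1$.

We first describe the outer functions. Fix $\alpha\in[\frac12,1)$. We say that $g:\R\to\R$ is {\sl homogeneous of order $\alpha$} if it satisfies the following two conditions.
\begin{itemize}
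\item[(H1)] On every compact set, $|g(x)-g(y)|^2\leq C|x-y|^{2\alpha}\log(2+|x-y|^{-1})$.
\item[(H2)] There are functions $v,w$ such that, for every compact $K$ and every $\gamma\in(0,1)$, one can find $C,\eta>0$ with
\[
\Big|\frac1\ell\int_x^{x+\ell}\big(g(y+z)-g(y)\big)^2dy-w(x)v(z)\Big|\leq C|z|^{2\alpha+\eta},\qquad \ell=|z|^{1-\gamma},
\]
for $x\in K$ and $0<|z|\leq1$. Here $w$ is positive and locally H\"older. The function $v$ is even and positive off $0$, $\sqrt v$ is $\alpha$-H\"older, and $v(bz)=b^{2\alpha}v(z)$ for some $b>1$.
\end{itemize}
This class contains the standard examples of truly H\"older coefficients, which are singled out for instance in \cite{KM}.

\begin{proposition}\label{examples}
The following functions are homogeneous of order $\alpha$:
\begin{enumerate}
\item almost every path of a two-sided fractional Brownian motion of Hurst index $\alpha$, with $w=1$ and $v(z)=|z|^{2\alpha}$;
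\item the function $\sum_{j\geq0}2^{-\alpha j}\cos(2^jx)$, with $w=1$ and $v(z)=2\sum_{j\in\mathbb Z}4^{-\alpha j}\sin^2(2^{j-1}z)$;
\item $f\circ g$, where $g$ is homogeneous of order $\alpha$, $f\in{\rm C}^2$ and $f'$ does not vanish. Here $v$ is unchanged and $w$ is multiplied by $f'(g)^2$.
\end{enumerate}
\end{proposition}

For $a>0$, set
\[
A_{n,a}(z)=\int_0^1E\,v\big(z+an^{-1/2}W_u\big)du .
\]
When $\alpha>\frac12$, let $\pi_{n,a}$ be the probability measure with density proportional to $1/A_{n,a}$. We also define the {\sl order of convergence} at time $t$ as the random variable $O^n_t$ such that
\[
|Z^n_t|=n^{-O^n_t}.
\]

\begin{theorem}\label{thm1}
Let $\sigma$ be positive and homogeneous of order $\alpha$, and let $0<t_1<\dots<t_k$. As $n\to\infty$, the following holds.
\begin{enumerate}
\item If $\alpha>\frac12$, then for every bounded random variable $\Xi$ and all bounded Lipschitz functions $\varphi_i$,
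\begin{equation}\label{merge}
E\Big[\Xi\prod_i\varphi_i(\sqrt n\,Z^n_{t_i})\Big]-E\Big[\Xi\prod_i\int\varphi_i(\sqrt n\,y)\,\pi_{n,\sigma(X_{t_i})}(dy)\Big]\longrightarrow0 .
\end{equation}
In particular, if $v(z)=|z|^{2\alpha}$, then $(\sqrt n\,Z^n_{t_i})_{i\leq k}$ converges stably to $(\sigma(X_{t_i})\zeta_i)_{i\leq k}$. The $\zeta_i$ are i.i.d., independent of $W$, and have density proportional to
\begin{equation}\label{density}
\frac1{E|z+G|^{2\alpha+2}-|z|^{2\alpha+2}},\qquad G\sim\mathcal N(0,1).
\end{equation}
\item If $\alpha=\frac12$, then $(O^n_{t_i})_{i\leq k}$ converges stably to a vector of i.i.d.\ variables, uniform on $[0,\frac12]$ and independent of $W$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In point 1 the rescaled densities are comparable to $(1+|z|)^{-2\alpha}$. Thus $n^{-1/2}$ is the exact order in probability, while $\sqrt n\,E|Z^n_t|\to\infty$. For the Weierstrass function, \eqref{merge} gives convergence along $n=4^j$.
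\item The errors at distinct times are asymptotically independent given $W$. In contrast with the smooth case, $\sqrt n\,Z^n$ therefore does not converge as a process.
\item In point 2, no deterministic normalization of $Z^n_t$ has a limit in law other than $0$.
\item Condition (H2) is a real restriction. We make no claim about arbitrary H\"older coefficients, or about equations with a drift.
\end{enumerate}
\end{remark}

The proof shows that the error forgets its past quickly. It therefore pays to refine the grid near the terminal time, and the guaranteed order then improves as $\sigma$ becomes rougher.

\begin{corollary}\label{graded}
Let $\sigma$ be positive and homogeneous of order $\alpha>\frac12$, and let $u<1/(2\alpha)$. There are deterministic partitions of $[0,1]$ with $O(N)$ points whose Euler schemes $\widehat X^N$ satisfy $N^u(X_1-\widehat X^N_1)\to0$ in probability.
\end{corollary}

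Our second theorem shows that a single jump is enough to make the order of convergence random.

\begin{theorem}\label{thm2}
Let $D=\{y_1,\dots,y_J\}$. Assume that $\sigma$ is locally bounded away from zero, is Lipschitz on every bounded interval of $\R\setminus D$, and has distinct one-sided limits $\sigma_j^\pm$ at each $y_j$. Let $H_D$ be the hitting time of $D$ by $X$, and let $t>0$. Then, on the event $\{H_D\leq t\}$, $O^n_t$ converges stably to a variable which is uniform on $[0,\frac12]$ and independent of $W$.
\end{theorem}

Two further ideas are borrowed. Averaging the oscillations of $\sigma$ in the bracket of a difference of solutions goes back to Barlow's examples of non-uniqueness for $\alpha<\frac12$ \cite{Ba}. The auxiliary function in Lemma \ref{jclock} is a form of Le Gall's use of convex combinations of two solutions \cite{LG}.

Section 2 shows that the error is a time change of an explicit diffusion, with an almost deterministic clock. Theorem \ref{thm1} and Corollary \ref{graded} are proved in Section 3, and Theorem \ref{thm2} in Section 4.

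\section{Preliminaries}

We write $\e=n^{-1/2}$ and $\rho=2-2\alpha\in(0,1]$, and we drop the index $n$ from $Z^n$, $A_{n,a}$ and $\pi_{n,a}$. Nothing below requires $n$ to be an integer. The letters $C,c,\eta$ denote positive constants which do not depend on $n$ and may change from line to line. The exponent $\beta<\alpha$ may be taken as close to $\alpha$ as needed.

\begin{proof}[Proof of Proposition \ref{examples}]
Condition (H1) is classical for the first two examples, so we check (H2).

1. Let $B$ be the fractional Brownian motion, and put
\[
Q(x,z)=\frac1{\ell|z|^{2\alpha}}\int_x^{x+\ell}(B_{y+z}-B_y)^2dy-1 .
\]
This variable lies in the second Wiener chaos. With $L=|z|^{-\gamma}$, its variance is at most $CL^{-1}\int_0^L(1+s)^{-2\rho}ds\leq C|z|^{\gamma\rho}$. By hypercontractivity, $P(|Q|>|z|^{\gamma\rho/4})$ decays faster than every power of $|z|$. Apply the Borel--Cantelli lemma on nets of mesh $2^{-10j}$ in $K\times\{2^{-j-1}\leq|z|\leq2^{-j}\}$. By (H1), $Q$ varies by $O(2^{-j})$ between neighbouring points. This gives (H2) almost surely for each rational $\gamma$. Any other $\gamma$ follows by cutting the window into windows that correspond to a smaller rational value.

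2. The increment of the function is $-2\sum_j2^{-\alpha j}\sin(2^{j-1}z)\sin(2^j(y+z/2))$. The frequencies $2^j\leq|z|^{-1+\gamma/2}$ contribute $O(|z|^{\alpha+\gamma(1-\alpha)/2})$, both to this sum and to $\sqrt{v(z)}$. The other coefficients have absolute sum $O(|z|^\alpha)$. After squaring, each non-constant exponential has frequency at least $|z|^{-1+\gamma/2}$, and so has mean $O(|z|^{\gamma/2})$ over the window. The constant term is the corresponding part of $v(z)$. Finally, $\sqrt v$ is subadditive and $O(|z|^\alpha)$, hence $\alpha$-H\"older.

3. For $y\in[x,x+\ell]$, the increment of $f\circ g$ is that of $g$ multiplied by $f'(g(x))+O(\ell^\beta)$.
\end{proof}

Until the end of Section 3, $\sigma$ is as in Theorem \ref{thm1}. By (H1) and \cite{YW}, $X$ is a pathwise unique strong solution. It does not explode, being a diffusion in natural scale on $\R$.

We first localize. Replace $\sigma$ and $w$ by the periodic functions obtained from their restrictions to $[-K,K]$ by repeated reflection. Then (H1) and (H2) hold uniformly on $\R$. To see this for (H2), cut the window into pieces of length $|z|^{1-\gamma/2}$. The incomplete piece and the pieces near a reflection point contribute $O(|z|^{2\beta+\gamma/2})$.

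For a bounded continuous coefficient with pathwise uniqueness, one has \cite{KN}
\begin{equation}\label{KN}
\sup_{s\leq t}|Z_s|\to0\quad\mbox{in probability.}
\end{equation}
Hence the modification affects neither $X$ nor $X^n$ on $[0,t]$, with a probability that tends to $1$ as $n$ and then $K$ tend to infinity. We may therefore assume that $\sigma$ and $w$ are periodic, with values in some interval $[\lambda,1/\lambda]$.

For $a,a'$ in this interval, the assumptions on $v$ and Minkowski's inequality give
\begin{equation}\label{A}
A_a(z)\asymp(|z|+\e)^{2\alpha},\qquad \big|\sqrt{A_a(z)}-\sqrt{A_{a'}(z')}\big|\leq C\big(|z-z'|+\e|a-a'|\big)^\alpha .
\end{equation}
In particular $A_a/A_{a'}=1+O(|a-a'|^\alpha)$. In the same way, $A_a(z)/v(z)\to1$ as $|z|/\e\to\infty$.

The pair $(X,Z)$ is Markov at grid times. We write $P_{x,z}$ for its law when $X_0=x$ and $X^n_0=x-z$. We have $|X_u-X^n_{\uu}|\leq|Z_u|+C|W_u-W_{\uu}|$. With the Burkholder--Davis--Gundy inequality, this gives, for $m\geq\e$ and $p\geq1$,
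\begin{equation}\label{BDG}
\big\|\1_{\{|Z_u|\leq8m\}}q_u\big\|_p\leq Cm^{2\beta},\qquad
\Big\|\sup_{u\leq s}\Big|\int_0^u\1_{\{|Z|\leq8m\}}dZ\Big|\,\Big\|_p\leq C\sqrt s\,m^\beta .
\end{equation}

The first lemma involves only the outer function. Let $p_\ell$ be the centered Gaussian density with standard deviation $\ell$, and fix $\gamma=1/40$.

\begin{lemma}\label{space}
If $r\leq1$, $|z|\leq r^{1-\gamma}$ and $\lambda r^{1-3\gamma}\leq\ell\leq r^{1/2}$, then for all $x$,
\[
\Big|\int\big(\sigma(y+z)-\sigma(y)\big)^2p_\ell(y-x)dy-w(x)v(z)\Big|\leq Cr^\eta(|z|+r)^{2\alpha}.
\]
\end{lemma}

\begin{proof}
Cut $\R$ into cells of length $|z|^{1-\gamma}\leq r^{1-2\gamma}$, and replace $p_\ell(\cdot-x)$ by its mean on each cell. This changes it by $O(r^\gamma)$ in ${\rm L}^1$, and so changes the integral by $O(r^\gamma|z|^{2\beta})$. Now apply (H2) on each cell. Since $w$ is H\"older, the resulting average of $w$ is $w(x)+O(r^\eta)$.
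\end{proof}

We now separate the outer function from the inner process on one block.

\begin{lemma}\label{block}
Let $\e\leq r\leq1$. Let $\psi:\R\to[0,1]$ be $(2/r)$-Lipschitz and supported by $\{r/2-\e\leq|z|\leq2r\}$. Let $\delta$ be the least multiple of $1/n$ with $\delta\geq r^{9/5}$, and set
\[
\xi_u=\psi(Z_u)\Big(\frac{q_u}{A_{\sigma(X_u)}(Z_u)}-w(X_u)\Big).
\]
Then, uniformly in $(x,z)$, we have $\sup_u\|\xi_u\|_2\leq Cr^{-1/10}$ and $\big|E_{x,z}\int_0^\delta\xi_udu\big|\leq C\delta r^\eta$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Write $U=O^*(r^s)$ if $\|U\|_p\leq C_{p,s'}r^{s'}$ for all $p$ and all $s'<s$. On the support of $\psi$ we have $A_a\asymp r^{2\alpha}$. Hence \eqref{BDG} gives $\xi_u=O^*(1)$, which proves the first claim.

Note that $\delta\leq2r^{9/5}$. By \eqref{BDG}, the supremum on $[0,\delta]$ of $|\int\1_{\{|Z|\leq8r\}}dZ|$ is $O^*(r^{7/5})$. It is thus less than $r/2$, except on an event of probability $O(r^p)$ for every $p$. If $|z|>4r$, then outside this event $Z$ avoids the support of $\psi$, and we are done.

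Assume now that $|z|\leq4r$, and put $a=\sigma(x)$. For $u\leq\delta$ we have
\[
Z_u=z+O^*(r^{4/3}),\qquad X_u=x+aW_u+O^*(r^{4/3}).
\]
The second estimate holds because $\delta^{(1+\alpha)/2}\leq Cr^{27/20}$. It follows that
\[
q_u=\hat q_u+O^*(r^{7\alpha/3}),\qquad \hat q_u=\big(\sigma(x+aW_u)-\sigma(x-z+aW_{\uu})\big)^2 .
\]
By \eqref{A}, the weights can be frozen as well:
\begin{equation}\label{frozen}
\xi_u=\psi(z)\Big(\frac{\hat q_u}{A_a(z)}-w(x)\Big)+O^*(r^\eta).
\end{equation}
The lag $z_u=z+a(W_u-W_{\uu})$ is independent of the position $x-z+aW_{\uu}$. Integrating out the position turns the increment of the iterated process into a spatial average:
\[
E\hat q_u=E\int\big(\sigma(y+z_u)-\sigma(y)\big)^2\,p_{a\sqrt{\uu}}(y-x+z)\,dy .
\]
We have $|z_u|\leq r^{1-\gamma}$ except with probability $O(r^p)$. If $\uu\geq r^{2-6\gamma}$, Lemma \ref{space} therefore gives
\[
E\hat q_u=w(x)\,Ev(z_u)+O(r^{2\alpha+\eta}).
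\]
The mean of $Ev(z_u)$ over one step of the grid is exactly $A_a(z)$. So the main term of \eqref{frozen} cancels on each such step. The remaining steps have total length at most $2r^{2-6\gamma}\leq2\delta r^{2\gamma}$, and there we use $\xi_u=O^*(1)$.
\end{proof}

Under $P_{x,z}$, put $a=\sigma(x)$ and define the clock
\[
\Gamma_u=\int_0^u\frac{d\langle Z\rangle_s}{A_a(Z_s)}.
\]
By the Dambis--Dubins--Schwarz theorem, $Z=\mathsf B(\langle Z\rangle)$ for a Brownian motion $\mathsf B$ started at $z$, possibly on an extended space. Let $Y$ be $\mathsf B$ time-changed by the inverse of $\int_0^\cdot ds/A_a(\mathsf B_s)$. Then $Y$ is the diffusion with generator $\frac12A_a(y)\partial_y^2$, and
\begin{equation}\label{tc}
Z_u=Y(\Gamma_u).
\end{equation}

\begin{proposition}\label{clock}
There is $\eta_0>0$ such that, whenever $|z|+\e\leq\tau^{2/3}\leq1$,
\[
P_{x,z}\big(|\Gamma_\tau-w(x)\tau|>\tau^{1+\eta_0}\big)\leq C\tau^{\eta_0}.
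\]
\end{proposition}

\begin{proof}
We may assume that $\tau$ is small. Put $R=2\tau^{2/3}$. By \eqref{BDG}, $|Z|$ reaches $R$ before time $\tau$ with probability at most $C\tau R^{2\beta-2}\leq C\tau^{1/4}$.

Choose a partition of unity $(\psi_r)$ on $[-R,R]$, indexed by $r=2^j\e\leq2R$ with $j\geq0$, where each $\psi_r$ is as in Lemma \ref{block}. Let $\xi^r$ be the corresponding process. Cut $[0,\tau]$ into blocks of length $\delta$ and a remainder. By the Markov property and Lemma \ref{block}, the integral of $\xi^r$ over a block is a martingale difference plus a term bounded by $C\delta r^\eta$. Since $\delta/\tau\leq Cr^{3/10}$,
\[
E\Big|\int_0^\tau\xi^r_udu\Big|\leq C\tau r^\eta+C(\sqrt{\tau\delta}+\delta)r^{-1/10}\leq C\tau r^{\eta}.
\]
Sum over $r$ and apply Markov's inequality. Outside an event of probability $C\tau^\eta$,
\[
\Big|\int_0^\tau\frac{q_u}{A_{\sigma(X_u)}(Z_u)}du-\int_0^\tau w(X_u)du\Big|\leq\tau^{1+\eta}.
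\]
Finally, $\sup_{u\leq\tau}|X_u-x|\leq\tau^{1/3}$ outside an event of probability $C\tau^{1/3}$. In that case $w(X_u)/w(x)$ and $A_{\sigma(X_u)}/A_a$ are both $1+O(\tau^\eta)$.
\end{proof}

We next collect some estimates on $Y$. Let $H$ be its first zero, and let $\pi_a^R$ be the probability measure on $[0,R]$ with density proportional to $1/A_a$.

\begin{lemma}\label{Y}
Let $m,R\geq\e$ and $T,\kappa>0$, and let $Y_0=z$.
\begin{enumerate}
\item The probability that $|Y|$ crosses $[m/2,m]$ or $[m,2m]$, in either direction, during a given time interval of length $T$ is at most $CTm^{-\rho}$.
\item $P(H>T)\leq|z|/R+CR^\rho/T$.
\item $P(|Y_T|\leq\kappa)\leq\pi_a^R([0,\kappa])+CR^\rho/T$. If $|z|\leq R/2$, then also
\[
P(|Y_T|>\kappa)\leq\pi_a^R((\kappa,\infty))+P(H>T)+CTR^{-\rho}.
\]
\item If $\alpha>\frac12$, the total variation distance between the law of $Y_T$ and $\pi_a$ tends to $0$ as $(|z|+\e)^\rho/T\to0$, uniformly in $n$ and $a$.
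\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 is Doob's inequality for $\int\1_{\{|Y|\leq2m\}}dY$.

Consider the diffusion with the same generator on $[0,R]$, reflected at both ends. Its mean hitting time of $0$ is at most $\int_0^R2y\,dy/A_a(y)\leq CR^\rho$. Moreover, $|Y|$ reaches $R$ before $0$ with probability at most $|z|/R$. This proves point 2.

For point 3, let $V$ be this reflected diffusion, started from its invariant law $\pi_a^R$ and driven by the same Brownian motion as $|Y|$. Since $\sqrt{A_a}$ is locally $\frac12$-H\"older, $V-|Y|$ has no local time at $0$ \cite{LG}. By Tanaka's formula, $(V-|Y|)^+$ is a supermartingale. So is $(|Y|-V)^+$, until $|Y|$ reaches $R$. A nonnegative supermartingale stays at zero once it gets there. Hence $V\leq|Y|$ after the first zero of $V$, and $|Y|\leq V$ after $H$ as long as $|Y|$ has not reached $R$. Both bounds follow.

For point 4, note that $H\leq T/2$ with probability tending to $1$, by point 2. Let $Y'$ be an independent stationary copy of $Y$. Then $Y'_H$ has law $\pi_a$, so $Y'_H/\e$ is tight by \eqref{A}. The bracket of the local martingale $Y-Y'$ grows at rate at least $c\e^{2\alpha}$. Hence, after $H$, the two processes meet within a time which is $O(\e^\rho)$ in probability. The coupling inequality concludes the proof.
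\end{proof}

The last lemma reduces stable convergence at several times to a statement at one time.

\begin{lemma}\label{stable}
For $i\leq k$, let $F_i^n$ and $\Pi_i^n$ be uniformly bounded and $\F_{t_i}$-measurable. Assume that $(\Pi^n_i)_n$ is relatively compact in ${\rm L}^1$, and that $E[F_i^n-\Pi_i^n|\F_s]\to0$ in ${\rm L}^1$ for every $s<t_i$. Then $E[\Xi\prod_iF_i^n]-E[\Xi\prod_i\Pi_i^n]\to0$ for every bounded $\Xi$.
\end{lemma}

\begin{proof}
The difference is the sum over $i$ of
\[
E\Big[\prod_{j<i}F_j^n\;(F_i^n-\Pi_i^n)\,E[\Xi_n|\F_{t_i}]\Big],\qquad\Xi_n=\Xi\prod_{j>i}\Pi_j^n .
\]
The family $(\Xi_n)$ is relatively compact in ${\rm L}^1$, and the Brownian filtration is continuous. Thus $E[\Xi_n|\F_s]\to E[\Xi_n|\F_{t_i}]$ in ${\rm L}^1$ as $s\uparrow t_i$, uniformly in $n$. After this replacement, with $s>t_{i-1}$, the term tends to $0$ by conditioning on $\F_s$.
\end{proof}

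\section{Proof of Theorem \ref{thm1}}

An error of size $r$ evolves on the time scale $r^\rho$. Over such a time, Proposition \ref{clock} determines the clock up to $r^{\rho(1+\eta_0)}$. This lets us follow $Z$ down to a scale which is a power of $r$ strictly greater than $1$, and we can then iterate.

Fix $0<\theta\leq\min(\eta_0/2,1/4)$.

\begin{proposition}\label{step}
Let $0<\nu<\theta$. For $r$ small enough, $\tau\in[r^\rho,2r^\rho]$ and $\e\vee r^{1+\theta}\leq m\leq r^{1+\nu}$, we have, with $a=\sigma(x)$,
\begin{align}
P_{x,z}(|Z_\tau|>m)&\leq\pi_a^{r^{1-\nu}}\big((m/2,\infty)\big)+Cr^c&&\mbox{if }|z|\leq r^{1+\nu},\label{s1}\\
P_{x,z}(|Z_\tau|\leq m)&\leq\pi_a^{r^{1+\nu}}\big([0,2m]\big)+Cr^c&&\mbox{if }|z|\leq r^{1-\nu},\label{s2}\\
P_{x,z}(|Z_\tau|\leq m)&\leq Cr^c&&\mbox{if }|z|>r^{1-\nu}.\label{s3}
\end{align}
The constants may depend on $\nu$.
\end{proposition}

\begin{proof}
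In the case of \eqref{s3}, $|Z|$ must cross $[r^{1-\nu}/2,r^{1-\nu}]$. By \eqref{BDG}, this has probability at most $C\tau r^{(1-\nu)(2\beta-2)}\leq Cr^c$.

In the other two cases $|z|+\e\leq\tau^{2/3}$. Put
\begin{equation}\label{TD}
\Delta=\tau^{1+\eta_0},\qquad T=w(x)\tau-\Delta\asymp r^\rho .
\end{equation}
By Proposition \ref{clock}, $\Gamma_\tau\in[T,T+2\Delta]$ except with probability $Cr^c$. Also $\Delta m^{-\rho}\leq Cr^{\rho\eta_0/2}$. By \eqref{tc} and point 1 of Lemma \ref{Y},
\[
P(|Z_\tau|>m)\leq P(|Y_T|>m/2)+Cr^c,\qquad P(|Z_\tau|\leq m)\leq P(|Y_T|\leq2m)+Cr^c .
\]
Now apply point 3 of that lemma, with $R=r^{1-\nu}$ for \eqref{s1} and $R=r^{1+\nu}$ for \eqref{s2}. In the first case, point 2 with $R=r^{1+\nu/2}$ gives $P(H>T)\leq Cr^c$.
\end{proof}

\begin{proposition}\label{descent}
Let $t_n\to t>0$ and $0<u<\frac12$. If $\alpha>\frac12$, then $P(|Z_{t_n}|>n^{-u})\to0$. If $\alpha=\frac12$ and $u\leq\frac14$, then $\limsup_nP(|Z_{t_n}|>n^{-u})\leq Cu$.
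\end{proposition}

\begin{proof}
Take $\nu=\theta/2$. Fix a small $r_0$ and define $r_j$ by
\begin{equation}\label{rj}
r_{j+1}^{1+\nu}=r_j^{1+\theta}.
\end{equation}
Let $L=O(\log\log n)$ be the first index with $r_L^{1+\nu}\leq n^{-u}$. Put $m_j=r_j^{1+\nu}$ for $j<L$, and $m_L=n^{-u}$. Define times backwards: $s_L=t_n$, and $s_j$ is the last grid point not exceeding $s_{j+1}-r_j^\rho$. If $r_0$ is small, then $s_0>0$. Applying \eqref{s1} on each $[s_j,s_{j+1}]$, we obtain
\[
P(|Z_{t_n}|>n^{-u})\leq P(|Z_{s_0}|>m_0)+Cr_0^c+\sum_{j<L}\sup_a\pi_a^{r_j^{1-\nu}}\big((m_{j+1}/2,\infty)\big).
\]
The first term tends to $0$ by \eqref{KN}. We bound the sum by means of \eqref{A}. If $\alpha>\frac12$, each term is at most $C(\e n^u)^{2\alpha-1}$, so the sum tends to $0$. If $\alpha=\frac12$, the $j$th term is at most $C\log(1/r_j)/\log n$. The numbers $\log(1/r_j)$, $j<L$, grow geometrically and do not exceed $u\log n$, so the sum is at most $Cu$. It remains to let $r_0\to0$.
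\end{proof}

\begin{proof}[Proof of point 1 of Theorem \ref{thm1}]
Fix $t>0$ and a bounded Lipschitz $\varphi$. Take $\nu=\theta/2$ and define $r$ by $r^{1+\theta}=\e$. Let $s_n$ be the last grid point not exceeding $t-r^\rho$, and put $\tau=t-s_n$. By Proposition \ref{descent}, $|Z_{s_n}|\leq r^{1+\nu}$ with probability tending to $1$.

Work under $P_{x,z}$ with $|z|\leq r^{1+\nu}$, and use the notation \eqref{TD}. Then
\[
(|z|+\e)^\rho/T\to0,\qquad \Delta/\e^\rho\to0 .
\]
By point 4 of Lemma \ref{Y}, the law of $Y_T$ is within $o(1)$ of $\pi_a$. In particular $Y_T/\e$ is tight. As long as $|Y|\leq K\e$, the bracket of $Y$ grows by at most $C\Delta(K\e)^{2\alpha}=o(\e^2)$ during $[T,T+2\Delta]$. Hence the oscillation of $Y$ on this interval is $o(\e)$ in probability. By \eqref{tc} and Proposition \ref{clock},
\[
E_{x,z}\varphi(Z_\tau/\e)-\int\varphi(y/\e)\,\pi_{\sigma(x)}(dy)\to0,
\]
uniformly in $x$ and in $|z|\leq r^{1+\nu}$.

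By \eqref{A}, the functions $a\mapsto\int\varphi(y/\e)\pi_a(dy)$ are equicontinuous. Thus the variables $\Pi^n=\int\varphi(y/\e)\pi_{\sigma(X_t)}(dy)$ are relatively compact in ${\rm L}^1$, and the Markov property gives $E[\varphi(Z_t/\e)-\Pi^n|\F_{s_n}]\to0$ in ${\rm L}^1$. Lemma \ref{stable} yields \eqref{merge}.

If $v(z)=|z|^{2\alpha}$, It\^o's formula gives
\[
(a\e)^{-2\alpha}A_a(a\e z)=\int_0^1E|z+W_u|^{2\alpha}du=\frac{E|z+G|^{2\alpha+2}-|z|^{2\alpha+2}}{(\alpha+1)(2\alpha+1)},
\]
which proves \eqref{density}.
\end{proof}

\begin{proof}[Proof of point 2 of Theorem \ref{thm1}]
Here $\rho=1$. Put $F(u)=1-2u$. The integral of $1/v$ over $[y,by]$ does not depend on $y>0$, and $A_a/v\to1$ as $|z|/\e\to\infty$. Hence there is $c_v>0$ such that, for fixed $\kappa>0$ and $0<u<\frac12$, uniformly in $a$,
\begin{equation}\label{log}
\int_0^{\kappa n^{-u}}\frac{dy}{A_a(y)}\sim c_vF(u)\log n .
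\end{equation}
Fix $s<t$ and a sequence of events $G_n\in\F_s$. Set
\[
p_n(t',u)=P\big(G_n,\,|Z_{t'}|\leq n^{-u}\big),\qquad d(u)=\sup_{t_n\to t}\ \limsup_n\Big|\frac{p_n(t_n,u)}{F(u)}-P(G_n)\Big|,
\]
and $\bar d(u)=\sup_{0<u'\leq u}d(u')$. Proposition \ref{descent} shows that $\bar d(0+)=0$.

Let $0<u'<\frac12$, $u=u'/(1+\theta)$ and $0<\nu<\theta/2$, and write $u_\pm=u(1\pm\nu)$. Given $t_n\to t$, let $s_n$ be the last grid point not exceeding $t_n-n^{-u}$. Apply Proposition \ref{step} on $[s_n,t_n]$, with $r=n^{-u}$ and $m=n^{-u'}$. With \eqref{log}, this gives
\[
\frac{F(u')}{F(u_-)}\,p_n(s_n,u_+)-o(1)\leq p_n(t_n,u')\leq\frac{F(u')}{F(u_+)}\,p_n(s_n,u_-)+o(1).
\]
Thus $d(u')\leq\max(d(u_+),d(u_-))+O(\nu)$. Letting $\nu\to0$, we get $d(u')\leq\bar d(\chi u')$, where $\chi=(1+\theta/2)/(1+\theta)<1$. Hence $\bar d(u')\leq\bar d(\chi u')$, and by iteration $\bar d=0$ on $(0,\frac12)$.

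Since the events $G_n$ were arbitrary, $P(O^n_t\geq u|\F_s)\to1-2u$ in ${\rm L}^1$ for all $u\in(0,\frac12)$. Lemma \ref{stable}, applied to these indicator functions, concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graded}]
Choose $\theta$ so small that $u<1/(2\alpha+4\theta)$, and put $\nu=\theta/2$. Define $r_0,\dots,r_L$ by \eqref{rj} and by $r_L=N^{-1/(2\alpha+4\theta)}$. Here $L$ is a fixed integer, large enough to ensure $r_0^{1+\nu}\geq N^{-1/4}$.

Use the step $1/N$ up to time $1-\sum_jr_j^\rho$. Then, for $j=0,\dots,L$ in turn, use the step $r_j^{2+4\theta}$ during a time $r_j^\rho$. Stage $j$ takes $O(r_j^{-2\alpha-4\theta})=O(N)$ steps.

By Proposition \ref{descent}, the error before stage $0$ is at most $r_0^{1+\nu}$ with probability tending to $1$. By \eqref{s1}, stage $j$ improves the bound $r_j^{1+\nu}$ to $r_j^{1+\theta}$, except with probability $Cr_j^{\theta(2\alpha-1)}+Cr_j^c$. The final error is thus at most $r_L$ with probability tending to $1$.
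\end{proof}

\section{Proof of Theorem \ref{thm2}}

Localizing as in Section 2, we may assume that $\sigma$ is constant near $\pm\infty$. Then \eqref{NT} applies. Since all moments of $Z_t$ are bounded, we also have $E\sup_{s\leq t}Z_s^2\to0$.

We use two standard facts. First, by the occupation formula, the mean time spent by $X$ or $X^n$ before $t$ in an interval of length $r$ is at most $Cr$. Second, the transition density of $X$ has two-sided Gaussian bounds. Indeed, in the variable $\int_0^x\sigma^{-2}$ the generator is $\frac12\partial(\sigma^{-2}\partial)$, so that \cite{Ar} applies.

The squared increments of $\sigma$ now concentrate on $D$, and the clock becomes a weighted local time of the inner process:
\[
\Lambda_t=\sum_j\frac{(\sigma_j^+-\sigma_j^-)^2}{\sigma_j^+\sigma_j^-}\,L_t^{y_j}(X).
\]
Call $\varphi\in{\rm C}_b^2(\R)$ {\sl admissible} if it vanishes on $[u_0,\infty)$ for some $u_0\in(0,\frac12)$. Put
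\[
\varphi_n(z)=\varphi\Big(\frac{\log(1/|z|)}{\log n}\Big),\qquad\bar\varphi=2\int_0^{1/2}\varphi(u)du .
\]
Then $\varphi_n(z)=0$ for $|z|\leq n^{-u_0}$, and
\begin{equation}\label{slow}
|z\varphi_n'(z)|+|z^2\varphi_n''(z)|\leq C/\log n .
\end{equation}
In the next two lemmas, $\varphi$ is admissible, $s<t$, and $\Xi$ is bounded and $\F_s$-measurable. We set $M_n=(\log n)\,E[\Xi(|Z_t|-|Z_s|)]$, which is bounded by \eqref{NT}.

\begin{lemma}\label{flat}
We have $E\big[\Xi\int_s^t\varphi_n(Z_u)|Z_u|^{-1}q_u\,du\big]=\bar\varphi M_n+o(1)$.
\end{lemma}

\begin{proof}
The left-hand side equals $\int\varphi_n(y)l(y)\,dy/|y|$, where $l(y)=E[\Xi(L^y_t(Z)-L^y_s(Z))]$. By Tanaka's formula, $l(y)=M_n/\log n+O(|y|)$ and $|l(y)|\leq CE|Z_t|\leq C/\log n$. The region $|y|\leq1/\log n$ therefore gives $\bar\varphi M_n+o(1)$. The region $1/\log n<|y|\leq1$ gives $O(\log\log n/\log n)$. The region $|y|>1$ gives $O(EZ_t^2)$.
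\end{proof}

All the $du$-integrands below are $O(n)$. When bounding them, we may thus discard the event that $|X^n_u-X^n_{\uu}|\geq\e\log n$ for some $u\leq t$, whose probability decays faster than every power of $n$.

Let $S^j_u$ be the indicator that $y_j$ lies strictly between $X_u$ and $X^n_u$, and put $S_u=\sum_jS_u^j$. Let $N_u$ be the indicator that $X_u^n$ is within $\e\log n$ of $D$. If $N_u=0$ and $|Z_u|\geq n^{-u_0}$, then $\sigma(X^n_{\uu})=\sigma(X^n_u)+O(|Z_u|)$. Hence, on $\{|Z_u|\geq n^{-u_0}\}$,
\begin{equation}\label{qS}
\frac{q_u}{|Z_u|}=\sum_j\frac{(\sigma_j^+-\sigma_j^-)^2S^j_u}{|Z_u|}+O(e_u),\qquad e_u=|Z_u|+S_u+n^{u_0}N_u .
\end{equation}
The occupation bounds and the convergence of $Z$ to $0$ show that $E\int_0^te_udu\to0$. By \eqref{qS} and Lemma \ref{flat}, applied to an admissible majorant of $\1_{(-\infty,u_0]}$,
\begin{equation}\label{O1}
E\int_0^t\1_{\{|Z_u|\geq n^{-u_0}\}}\frac{q_u+S_u+N_u}{|Z_u|}\,du=O(1).
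\end{equation}

\begin{lemma}\label{jclock}
We have $E\big[\Xi\int_s^t\varphi_n(Z_u)\,d\Lambda_u\big]=\bar\varphi M_n+o(1)$.
\end{lemma}

\begin{proof}
Fix $j$, assume for ease of notation that $y_j=0$, and drop the index $j$ from $\sigma_j^\pm$. For $\vartheta\in[0,1]$, put
\[
g(\vartheta)=\frac{2(\sigma^+-\sigma^-)^2}{((1-\vartheta)\sigma^++\vartheta\sigma^-)^2},\qquad\mbox{so that}\quad \frac12\int_0^1g=\frac{(\sigma^+-\sigma^-)^2}{\sigma^+\sigma^-}.
\]
Let $\Phi$ be continuous, constant on $(-\infty,0]$ and on $[1,\infty)$, with $\Phi'(\vartheta)=-\int_\vartheta^1g$ on $(0,1)$. Put $\psi=\varphi_n\1_{(0,\infty)}$ and
\[
\Psi(x,z)=\psi(z)\,z\,\Phi(x/z).
\]
The function $\Psi(x,z)+x^+\psi(z)\int_0^1g$ is ${\rm C}^1$. Its second derivatives are locally bounded, and are continuous off the lines $x=0$ and $x=z$, on which $(X,Z)$ spends no time. So the It\^o--Tanaka formula applies to $\Psi(X,Z)$. With $\vartheta=X_u/Z_u$, the part of finite variation is
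\[
\psi(Z_u)\Big[\frac{S_u^j\,g(\vartheta)}{2Z_u}\big((1-\vartheta)\sigma(X_u)+\vartheta\sigma(X^n_{\uu})\big)^2du-\frac{(\sigma^+-\sigma^-)^2}{\sigma^+\sigma^-}dL^0_u(X)\Big]+R_u\,du,
\]
where $R_u$ collects the terms containing $\psi'$ or $\psi''$.

The function $z\Phi(x/z)$ is $O(z)$ and has a bounded gradient. Its $x$-derivative vanishes unless $0<x<z$. Thus \eqref{slow} gives
\[
|R_u|\leq\frac C{\log n}\1_{\{|Z_u|\geq n^{-u_0}\}}\frac{q_u+S_u}{|Z_u|},
\]
and $E\int_0^t|R_u|du\to0$ by \eqref{O1}. By the choice of $g$, the coefficient of $du$ inside the square brackets is $(\sigma^+-\sigma^-)^2S^j_u/Z_u+O(e_u)$.

Now integrate over $[s,t]$, multiply by $\Xi$ and take expectations. The martingale part disappears, since $\nabla\Psi$ is bounded. The boundary terms tend to $0$, since $|\Psi|\leq C|z|$. The same argument applies on $\{z<0\}$, with $\sigma^+$ and $\sigma^-$ exchanged. Sum over both signs and over $j$, and conclude by \eqref{qS} and Lemma \ref{flat}.
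\end{proof}

We must still show that the clock does not concentrate on the smallest errors. To do so, we count the visits of $X$ to $D$ along a sequence of stopping times.

\begin{lemma}\label{small}
For $0<\nu<\frac14$, we have $\limsup_nE\int_0^t\1_{\{|Z_u|\leq n^{\nu-1/2}\}}d\Lambda_u\leq C\nu$.
\end{lemma}

\begin{proof}
Take again $y_j=0$. For $r=2^i\e\leq2n^{\nu-1/2}$, let $I_r=\{r/2\leq|z|\leq r\}$ if $i\geq1$, and let $I_\e=[-\e,\e]$. There are $O(1+\nu\log n)$ such sets, so it is enough to prove that
\begin{equation}\label{onescale}
E\int_0^t\1_{I_r}(Z_u)\,dL^0_u(X)\leq C/\log n .
\end{equation}
Let $T_1$ be the first time at which $X=0$ and $Z\in I_r$. Let $T_{k+1}$ be the first such time from $T_k+4r^2$ on, and let $K$ be the number of $k$ with $T_k\leq t$. The mean local time gained during $[T_k,T_k+4r^2]$ is at most $Cr$. Hence the left-hand side of \eqref{onescale} is at most $Cr\,EK$.

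Fix $T=T_k$, condition on $\F_T$, and suppose that $z=Z_T\geq0$; the other case is symmetric. Let $\mathcal B$ be the set of times $u\leq T+4r^2$ such that
\[
\uu\geq T+r^2,\qquad X_{\uu}\in[z-r/2,z-r/4],\qquad 0<X_u<2r .
\]
The interval $[z-r/2,z-r/4]$ is contained in $[-\e/2,r]$. Apply the Gaussian lower bound on $[T,\uu]$ and then on $[\uu,u]$, for those $u$ with $u-\uu\geq\e^2/2$. This shows that the Lebesgue measure $|\mathcal B|$ has conditional mean at least $cr^2$.

Let $T'$ be the first time after $T$ at which $|Z-z|=r/8$, capped at $T+4r^2$, and put $Q=\langle Z\rangle_{T'}-\langle Z\rangle_T$. Then $r^2P(T'<T+4r^2)\leq64\,EQ$. If $T'=T+4r^2$ and $u\in\mathcal B$, then $X^n_{\uu}\in[-5r/8,-r/8]$ while $X_u\in(0,2r)$, so that $q_u\geq c$. Therefore
\[
cr^2\leq E|\mathcal B|\leq C\,EQ+4r^2P(T'<T+4r^2)\leq C\,EQ .
\]
On $[T,T']$ we have $|Z|\leq2r$. Summing over $k$ and using Tanaka's formula,
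\[
cr^2EK\leq E\int_0^{t+1}\1_{\{|Z_u|\leq2r\}}d\langle Z\rangle_u\leq4r\,E|Z_{t+1}| .
\]
With \eqref{NT}, this proves \eqref{onescale}.
\end{proof}

\begin{proposition}\label{average}
For every admissible $\varphi$ and every bounded, continuous and adapted process $(h_u)_{s\leq u\leq t}$,
\[
E\int_s^th_u\big(\varphi_n(Z_u)-\bar\varphi\big)d\Lambda_u\to0 .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{jclock} to an admissible function with values in $[0,1]$ which equals $1$ on $(-\infty,\frac12-\nu]$. Let $\nu\to0$ and use Lemma \ref{small}. This gives $M_n\to E[\Xi(\Lambda_t-\Lambda_s)]$. Lemma \ref{jclock} now proves the claim when $h$ is a step process. Since $\Lambda$ does not depend on $n$, the general case follows by freezing $h$ on a partition whose mesh tends to $0$ after $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It remains to pass from averages in local time to a fixed time. Let $\varphi$ be admissible and put $\phi_n=\varphi_n-\bar\varphi$. For $f\in{\rm C}_c^\infty(\R\setminus D)$, define
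\[
k(u,x)=E_x\big[f(X_{t-u});\,H_D>t-u\big].
\]
This function vanishes on $D$. On each component of $\R\setminus D$ it solves the backward equation, and by the Schauder estimates \cite[Chapter IV]{LSU} it is ${\rm C}^{1,2}_b$ up to the boundary. The It\^o--Tanaka formula gives
\[
dk(u,X_u)=\partial_xk(u,X_u)\,dX_u+h(u,X_u)\,d\Lambda_u
\]
for a bounded continuous function $h$. The part of finite variation of $k(u,X_u)\phi_n(Z_u)$ is thus
\[
h\,\phi_n(Z_u)\,d\Lambda_u+\Big[\tfrac12k\,\varphi_n''(Z_u)q_u+\partial_xk\;\varphi_n'(Z_u)\,\sigma(X_u)\big(\sigma(X_u)-\sigma(X^n_{\uu})\big)\Big]du .
\]
The term in square brackets vanishes unless $|Z_u|\geq n^{-u_0}$. In that case, if $S_u=N_u=0$, then $q_u\leq CZ_u^2$. Otherwise $X_u$ is within $2|Z_u|$ of $D$, so that $|k|\leq C|Z_u|$. By \eqref{slow}, the term is at most $C(1+(S_u+N_u)/|Z_u|)/\log n$ in absolute value, and it is negligible by \eqref{O1}.

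Proposition \ref{average} disposes of the term in $d\Lambda$. Hence, for every bounded $\F_s$-measurable $\Xi$,
\begin{equation}\label{back}
E\big[\Xi f(X_t)\phi_n(Z_t)\big]=E\big[\Xi\,k(s,X_s)\phi_n(Z_s)\big]+o(1).
\end{equation}
Both expectations are bounded by $CE|f(X_t)|$, and $X_t$ has a density. So \eqref{back} extends to all bounded Borel functions $f$.

Now take $\Xi=\prod_if_i(X_{s_i})$ with $0<s_1<\dots<s_m=t$, and apply \eqref{back} repeatedly, down to time $0$. Since $\phi_n(Z_0)=-\bar\varphi$, the Markov property gives $E[\Xi\phi_n(Z_t)]\to-\bar\varphi\,E[\Xi;H_D>t]$. Equivalently,
\[
E\big[\Xi\,\varphi(O^n_t)\big]\to\bar\varphi\,E[\Xi;H_D\leq t].
\]
These products span a dense subspace of ${\rm L}^1(\F_t)$, so the convergence holds for every bounded $\Xi$. Replace $\Xi$ by $\Xi\1_{\{H_D\leq t\}}$ and let $\varphi$ range over ${\rm C}^2_c((0,\frac12))$. The limit law gives full mass to $(0,\frac12)$, so the stable convergence follows.
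\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ar} D.G. Aronson (1967). Bounds for the fundamental solution of a parabolic equation. {\it Bull. Amer. Math. Soc.} {\bf 73}.
\bibitem{Ba} M.T. Barlow (1982). One dimensional stochastic differential equations with no strong solution. {\it J. London Math. Soc.} {\bf 26}.
\bibitem{DGL} K. Dareiotis, M. Gerencs\'er and K. L\^e (2023). A central limit theorem for the Euler method for SDEs with irregular drifts. arXiv preprint.
\bibitem{GR} I. Gy\"ongy and M. R\'asonyi (2011). A note on Euler approximations for SDEs with H\"older continuous diffusion coefficients. {\it Stoch. Proc. Appl.} {\bf 121}.
\bibitem{JP} J. Jacod and P. Protter (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. {\it Ann. Probab.} {\bf 26}.
\bibitem{KN} H. Kaneko and S. Nakao (1988). A note on approximation for stochastic differential equations. {\it S\'eminaire de Probabilit\'es} XXII.
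\bibitem{KL} D. Khoshnevisan and T.M. Lewis (1999). Stochastic calculus for Brownian motion on a Brownian fracture. {\it Ann. Appl. Probab.} {\bf 9}.
\bibitem{KM} V. Konakov and S. Menozzi (2017). Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. {\it Electron. J. Probab.} {\bf 22}.
\bibitem{KP} T.G. Kurtz and P. Protter (1991). Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In {\it Stochastic Analysis}, Academic Press.
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Ural'ceva (1968). {\it Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc.
\bibitem{LG} J.-F. Le Gall (1983). Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. {\it S\'eminaire de Probabilit\'es} XVII.
\bibitem{MN} A. Mickel and A. Neuenkirch (2023). On the convergence order of the Euler scheme for scalar SDEs with H\"older-type diffusion coefficients. arXiv:2307.11448.
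\bibitem{Na} S. Nakao (1972). On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. {\it Osaka J. Math.} {\bf 9}.
\bibitem{NZ} A. Neuenkirch and H. Z\"ahle (2009). Asymptotic error distribution of the Euler method for SDEs with non-Lipschitz coefficients. {\it Monte Carlo Methods Appl.} {\bf 15}.
\bibitem{NT} H.-L. Ngo and D. Taguchi (2017). Strong convergence for the Euler--Maruyama approximation of stochastic differential equations with discontinuous coefficients. {\it Statist. Probab. Lett.} {\bf 125}.
\bibitem{NP} I. Nourdin and G. Peccati (2008). Weighted power variations of iterated Brownian motion. {\it Electron. J. Probab.} {\bf 13}. arXiv:0711.0858.
\bibitem{PQS} P. Protter, L. Qiu and J. San Mart\'in (2020). Asymptotic error distribution for the Euler scheme with locally Lipschitz coefficients. {\it Stoch. Proc. Appl.} {\bf 130}.
\bibitem{YW} T. Yamada and S. Watanabe (1971). On the uniqueness of solutions of stochastic differential equations. {\it J. Math. Kyoto Univ.} {\bf 11}.
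\end{thebibliography}

\end{document}
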